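\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hol}{\mathrm{Hol}}
\newcommand{\hinf}{\mathrm{Hol}^\infty}
\newcommand{\ess}{\mathscr{S}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Existence of Norm Preserving Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agler, Kosi\'nski and McCarthy proved that a connected analytic set $V$ in a domain of holomorphy has a pseudoconvex neighborhood to which all bounded holomorphic functions on $V$ extend without increase of norm. We give a short proof that uses no selection theorem and no extension operator. The neighborhood is obtained by repeatedly thickening a compact set.

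As an application, we show that on a smaller neighborhood the extension can be made linear.
\end{abstract}

\section{Motivation}

In familiar domains, few subvarieties have the property that their bounded holomorphic functions extend with the same norm. In the bidisc and in the ball, a relatively polynomially convex set with this property is a retract \cite{am03,km19}. Singular examples appear in the symmetrized bidisc \cite{aly19}. Agler, Kosi\'nski and McCarthy then showed that if the domain may be shrunk to fit the variety, the only requirement is that the variety be connected \cite{akm1}.

Their proof first chooses an extension of every function, continuously in the function, by means of Michael's selection theorem \cite{mic56}. It then intersects the sets where the chosen extensions have modulus less than one. Their operator valued version \cite{akm2} starts from the same selection.

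This note shows that no such choice has to be made. We build the domain from the inside, one compact set at a time, and allow the extensions at different stages to be unrelated. Montel's theorem produces the required extension at the end.

\section{Introduction}

Domains are connected open sets. An \emph{analytic set} in a domain $\Omega\subseteq\CC^n$ is a relatively closed set $V$ that is locally the common zero set of finitely many holomorphic functions. To avoid trivialities, $V$ is nonempty. A function on $V$ is \emph{holomorphic} if it is locally the restriction of a holomorphic function on an open subset of $\CC^n$. These functions form the space $\hol(V)$, and the bounded ones form $\hinf(V)$. We write $\norm{f}_X=\sup_X|f|$.

\begin{defin}
Following \cite{akm1}, we call $(\Omega,V)$ a \emph{Cartan pair} when $V$ is an analytic set in the domain of holomorphy $\Omega$. It is \emph{norm preserving}, or an \emph{np pair}, when in addition each $f\in\hinf(V)$ has an extension $F\in\hol(\Omega)$ with $\norm{F}_\Omega=\norm{f}_V$.
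\end{defin}

We use three textbook theorems from several complex variables. The spaces $\hol(\Omega)$, $\hol(V)$ and $C(V)$ carry the topology of uniform convergence on compact sets.

\begin{thm}\label{cartan}
(Cartan; see \cite[Section VIII.A]{gr}.) For a Cartan pair $(\Omega,V)$, the restriction map $\hol(\Omega)\to\hol(V)$ is surjective.
\end{thm}

\begin{thm}\label{closed}
(Grauert and Remmert; see \cite[Section V.B]{gr}.) For an analytic set $V$, the space $\hol(V)$ is closed in $C(V)$, and so is a Fr\'echet space.
\end{thm}

\begin{thm}\label{ct}
(Cartan and Thullen; see \cite[Theorem 2.5.5]{hor}.) A domain $D$ is a domain of holomorphy if and only if, for every compact $K\subseteq D$, the hull
\[
\widehat K_D=\{z\in D : |F(z)|\le\norm{F}_K\ \text{ for all } F\in\hol(D)\}
\]
is compact.
\end{thm}

\section{Results}

\subsection{The existence theorem}

In Section \ref{secexist} we prove the main theorem of \cite{akm1}.

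\medskip\noindent
{\bf Theorem \ref{main}.} Let $(\Omega,V)$ be a Cartan pair. Then $V$ is connected if and only if $(G,V)$ is an np pair for some domain $G\subseteq\Omega$.
\medskip

The proof in \cite{akm1} also rests on Theorems \ref{cartan} and \ref{closed}, which it feeds into the selection theorem. We feed them into the open mapping theorem, which is needed in any case to apply Michael's theorem to a linear surjection. The proof in \cite{akm1} further quotes a theorem on quotients of Montel spaces, the maximum principle on singular analytic sets, and two results on the pseudoconvexity of sublevel sets and of infinite intersections. None of these is assumed here. Compactness and the maximum principle both follow from openness in a few lines, and our domain satisfies the condition of Theorem \ref{ct} by construction.

We keep from \cite{akm1} the idea of reducing, by a M\"obius map, to the compact family of Schur functions that vanish at a base point. We also keep the proof that connectedness is necessary. The powers in Lemma \ref{compact} are the usual peak function device from uniform algebras \cite[Chapter II]{gam}, and exhaustion by holomorphically convex compact sets is a standard way to produce Stein neighborhoods. The step that replaces the selection theorem is Lemma \ref{thicken}.

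\subsection{Linear extensions}

At the end of \cite[Section 6]{akm1} it is asked whether the existence theorem holds with a linear extension operator. For functions vanishing at a fixed point this was proved in \cite{akm2}. Section \ref{seclinear}, which is not needed for Theorem \ref{main}, treats all of $\hinf(V)$.

\medskip\noindent
{\bf Theorem \ref{linear}.} Let $(\Omega,V)$ be a Cartan pair with $V$ connected. There are a domain of holomorphy $D$, with $V\subseteq D\subseteq\Omega$, and a linear isometry $E:\hinf(V)\to\hinf(D)$ such that $(Ef)|_V=f$ for all $f$.

\section{Construction of Norm Preserving Pairs}\label{secexist}

Fix a Cartan pair $(\Omega,V)$ and a point $a\in V$. Let
\[
\ess(V)=\{f\in\hol(V):\norm{f}_V\le1\},\qquad
\ess_a(V)=\{f\in\ess(V):f(a)=0\}.
\]
By Theorems \ref{cartan} and \ref{closed} and the open mapping theorem for Fr\'echet spaces, restriction from $\hol(\Omega)$ to $\hol(V)$ is an open map. Hence, for each nonempty compact $K\subseteq\Omega$, the set
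\[
U(K)=\{F|_V : F\in\hol(\Omega),\ \norm{F}_K<1\}
\]
is open in $\hol(V)$.

\begin{lem}\label{compact}
The set $\ess(V)$ is compact. If $V$ is connected, every nonconstant $f\in\ess(V)$ satisfies $|f|<1$ on $V$.
\end{lem}

\begin{proof}
Let $B\subseteq\Omega$ be a closed ball centered at $\lambda\in V$. Since $U(B)$ is a neighborhood of $0$, it contains $\delta\ess(V)$ for some $\delta>0$. So every member of $\ess(V)$ has an extension bounded by $1/\delta$ on $B$, and Cauchy's estimates show that $\ess(V)$ is equicontinuous at $\lambda$. It is closed in $C(V)$ by Theorem \ref{closed}, hence compact by the Arzel\`a--Ascoli theorem.

Suppose $f\in\ess(V)$ takes a value $\tau$ of modulus one. The functions $\big((1+\bar\tau f)/2\big)^k$ lie in $\ess(V)$ and tend pointwise to the characteristic function of $\{f=\tau\}$. By equicontinuity the limit is continuous, so $f\equiv\tau$ if $V$ is connected.
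\end{proof}

Call a nonempty compact set $K\subseteq\Omega$ \emph{admissible} if $\ess_a(V)\subseteq U(K)$. This means that each $f\in\ess_a(V)$ has some extension to $\Omega$ of modulus less than one on $K$.

\begin{lem}\label{thicken}
Assume $V$ is connected. If $K$ is admissible and $L\subseteq V$ is compact, then $K\cup L$ lies in the interior of an admissible set that equals its own hull in $\Omega$.
\end{lem}

\begin{proof}
For small $\varepsilon>0$, the set $N_\varepsilon=\{z\in\CC^n:\dist(z,K\cup L)\le\varepsilon\}$ is a compact subset of $\Omega$. Each $f\in\ess_a(V)$ has an extension $F\in\hol(\Omega)$ with $|F|<1$ on $K$. On $L$ we have $|F|=|f|<1$, by Lemma \ref{compact}. By continuity, $|F|<1$ on some $N_\varepsilon$.

Thus the open sets $U(N_\varepsilon)$, which increase as $\varepsilon$ decreases, cover the compact set $\ess_a(V)$. One of them therefore contains $\ess_a(V)$, so some $N_\varepsilon$ is admissible. Its hull is the required set, since the hull is compact and every $F\in\hol(\Omega)$ has the same maximum modulus there as on $N_\varepsilon$.
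\end{proof}

\begin{thm}\label{main}
Let $(\Omega,V)$ be a Cartan pair. Then $V$ is connected if and only if $(G,V)$ is an np pair for some domain $G\subseteq\Omega$.
\end{thm}

\begin{proof}
Assume $V$ is connected, and write it as a union of compact sets $L_1,L_2,\dots$. The set $K_0=\{a\}$ is admissible by Theorem \ref{cartan}. Lemma \ref{thicken} gives admissible sets $K_1,K_2,\dots$, each equal to its hull in $\Omega$, with
\[
K_{j-1}\cup L_j\subseteq K_j^\circ .
\]
Their union $W$ is open and contains $V$, and each compact subset of $W$ lies in some $K_j$. Let $G$ be the component of $W$ containing $V$.

If $K\subseteq G$ is compact, choose $j$ with $K\subseteq K_j$. Then $\widehat K_G$ is a closed subset of $G\cap K_j$, which is compact because $G$ is closed in $W$. So $G$ is a domain of holomorphy.

Given $f\in\ess_a(V)$, choose for each $j$ an extension $F_j\in\hol(\Omega)$ with $|F_j|<1$ on $K_j$. By Montel's theorem a subsequence converges on $G$, and the limit is a holomorphic extension of $f$ bounded by one.

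Now let $f\in\hinf(V)$ be arbitrary. Constants extend trivially, so after scaling we may assume that $f$ is nonconstant and $\norm{f}_V=1$. By Lemma \ref{compact}, $|f(a)|<1$, so $m\circ f\in\ess_a(V)$ for some M\"obius automorphism $m$ of the disc. If $F$ extends $m\circ f$ to $G$ with $|F|\le1$, then $m^{-1}\circ F$ extends $f$ and has norm one. Hence $(G,V)$ is an np pair.

Conversely, let $(G,V)$ be an np pair. The characteristic function of a nonempty open and closed subset of $V$ has an extension to $G$ of norm one. This extension attains its maximum modulus, so it is constant. The subset is therefore all of $V$.
\end{proof}

\begin{remark}
Theorem \ref{closed} is a quick consequence of Theorem \ref{main}, so any proof of the latter must in effect either quote it or reprove it. Indeed, let $f_k\in\hol(V)$ converge to $f$ in $C(V)$. Let $B\Subset\Omega$ be an open ball and $V'$ a component of $V\cap B$; it is open in $V$, since analytic sets are locally connected. Theorem \ref{main}, applied to $(B,V')$, extends the functions $f_k|_{V'}$ to a uniformly bounded sequence on one domain. By Montel's theorem, $f|_{V'}$ is holomorphic.
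\end{remark}

\section{Linear Norm Preserving Extensions}\label{seclinear}

We obtain a linear operator by minimizing a weighted Bergman norm, as in \cite[Section 3]{akm2}. The additional point is to adapt both the weight and the domain to the functions of positive real part.

\begin{thm}\label{linear}
Let $(\Omega,V)$ be a Cartan pair with $V$ connected. There are a domain of holomorphy $D$, with $V\subseteq D\subseteq\Omega$, and a linear isometry $E:\hinf(V)\to\hinf(D)$ such that $(Ef)|_V=f$ for all $f$.
\end{thm}

\begin{proof}
Take $G$ from Theorem \ref{main} and fix $a\in V$. By Montel's theorem and the maximum principle, $r(z)=\sup\{|F(z)|:F\in\ess_a(G)\}$ is continuous and less than one on $G$. Put $M=(1+r)/(1-r)$ and
\[
P=\{h\in\hinf(V):\re h>0,\ h(a)=1\}.
\]
For $h\in P$, extend $(h-1)/(h+1)$ to some $F\in\ess_a(G)$. Then $H=(1+F)/(1-F)$ extends $h$, and
\begin{equation}\label{harnack}
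1/M\le\re H\le|H|\le M\qquad\text{on } G.
\end{equation}

Let $A$ be the space of holomorphic functions on $G$ that are square integrable against the weight $M(z)^{-2}e^{-|z|^2}$. The weight is positive and continuous, so $A$ is a Hilbert space whose bounded subsets are locally uniformly bounded. Since $A$ contains $\hinf(G)$, each $f\in\hinf(V)$ has an extension in $A$. Let $Tf$ be the one of least norm. It is the unique extension orthogonal to the functions vanishing on $V$, so $T$ is linear. Define
\[
Ef=f(a)+T(f-f(a)).
\]
Then $E$ is a linear extension operator and $E1=1$.

For $h\in P$, with $H$ as in \eqref{harnack}, we have $\norm{Eh-1}_A\le\norm{H-1}_A\le2\pi^{n/2}$. So $E(P)$ is locally uniformly bounded, hence equicontinuous, and
\[
u=\inf_{h\in P}\re Eh
\]
is finite and continuous on $G$. By \eqref{harnack}, $u\ge1/M>0$ on $V$. Let $D$ be the component of $\{u>0\}$ containing $V$. If $K\subseteq D$ is compact and nonempty, testing with the functions $e^{-Eh}$ gives
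\[
\widehat K_D\subseteq\widehat K_G\cap\{u\ge\min\nolimits_Ku\}\cap D.
\]
The right side is compact because $D$ is closed in $\{u>0\}$. Thus $D$ is a domain of holomorphy.

Finally, suppose $\norm{f}_V<1$ and $|\tau|=1$. The function $1-\tau f$ is bounded and has positive real part, so it equals $sh+it$ for some $s>0$, $t\in\mathbb R$ and $h\in P$. Therefore
\[
1-\re(\tau Ef)=s\re Eh>0\qquad\text{on } D.
\]
As $\tau$ is arbitrary, $|Ef|<1$ on $D$. So $f\mapsto(Ef)|_D$ is contractive, and being an extension operator it is isometric.
\end{proof}

\begin{thebibliography}{9}

\bibitem{akm1}
J.~Agler, \L.~Kosi\'nski and J.~E.~McCarthy.
Norm preserving extensions of holomorphic functions defined on varieties in $\CC^n$.
arXiv:2204.08517, 2022.

\bibitem{akm2}
J.~Agler, \L.~Kosi\'nski and J.~E.~McCarthy.
Complete norm preserving extensions of holomorphic functions.
arXiv:2204.08521, 2022.

\bibitem{aly19}
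J.~Agler, Z.~Lykova and N.~J.~Young.
Geodesics, retracts, and the norm-preserving extension property in the symmetrized bidisc.
\emph{Mem. Amer. Math. Soc.}, 258, 2019.

\bibitem{am03}
J.~Agler and J.~E.~McCarthy.
Norm preserving extensions of holomorphic functions from subvarieties of the bidisk.
\emph{Ann. of Math.}, 157:289--312, 2003.

\bibitem{gam}
T.~W.~Gamelin.
\emph{Uniform Algebras}. Prentice-Hall, 1969.

\bibitem{gr}
R.~C.~Gunning and H.~Rossi.
\emph{Analytic Functions of Several Complex Variables}. Prentice-Hall, 1965.

\bibitem{hor}
L.~H\"ormander.
\emph{An Introduction to Complex Analysis in Several Variables}. Third edition, North-Holland, 1990.

\bibitem{km19}
\L.~Kosi\'nski and J.~E.~McCarthy.
Norm preserving extensions of bounded holomorphic functions.
\emph{Trans. Amer. Math. Soc.}, 371:7243--7257, 2019.

\bibitem{mic56}
E.~Michael.
Continuous selections. I.
\emph{Ann. of Math.}, 63:361--382, 1956.

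\end{thebibliography}

\end{document}
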